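\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newcommand{\Ext}{\bigwedge\nolimits}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of a vanishing theorem for Hodge numbers]{A short proof of the Petersen--Wink vanishing theorem for Hodge numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Petersen and Wink that a compact K\"ahler manifold with $(3-\frac{2}{n})$-positive K\"ahler curvature operator has the rational cohomology ring of $\mathbb{CP}^n$, and of their vanishing theorem for individual Hodge numbers. One commutator of matrix units replaces the decomposition of forms into irreducible or primitive parts and the computation of Casimir eigenvalues.

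The same argument proves their Tachibana-type theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Positive curvature tends to leave little room for cohomology. On a compact K\"ahler manifold, positive Ricci curvature rules out holomorphic forms of positive degree, by a theorem of Bochner \cite{Boc46}. Positive bisectional curvature singles out $\mathbb{CP}^n$, by the work of Mori \cite{Mor79} and Siu--Yau \cite{SY80}. Petersen--Wink \cite{PW21b} found eigenvalue conditions that allow some negative bisectional curvature and still determine every Hodge number. The purpose of this note is to simplify their proof.

In complex dimension $n$, the curvature operator of a K\"ahler metric restricts to a self-adjoint map $\mathfrak{R}$ of $\mathfrak{u}(n)$, the \emph{K\"ahler curvature operator}. Let $\lambda_1 \leq \ldots \leq \lambda_{n^2}$ be its eigenvalues. For real $1 \leq k \leq n^2$ put
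\begin{align*}
s_k = \lambda_1 + \ldots + \lambda_{\floor{k}} + (k - \floor{k}) \lambda_{\floor{k}+1},
\end{align*}
where the last term is absent if $k$ is an integer. The main theorem of \cite{PW21b} is the following.

\begin{maintheorem}[Petersen--Wink]
\label{ThmA}
A compact connected K\"ahler manifold of complex dimension $n \geq 2$ on which
\begin{align*}
\lambda_1 + \lambda_2 + \left( 1 - \frac{2}{n} \right) \lambda_3 > 0
\end{align*}
has the rational cohomology ring of $\mathbb{CP}^n$.
\end{maintheorem}

Behind it is a statement for each bidegree, which combines Theorems B and C of \cite{PW21b}. For $0 \leq p,q \leq n$, not both zero, let
\begin{align*}
C^{p,q} = n+1 - \frac{p^2+q^2}{p+q}.
\end{align*}
Thus $1 \leq C^{p,q} \leq n$ and $C^{p,p} = n+1-p$.

\begin{maintheorem}[Petersen--Wink]
\label{ThmB}
Let $M$ be a compact connected K\"ahler manifold of complex dimension $n$ and let $1 \leq k \leq C^{p,q}$. If $s_k \geq 0$ on $M$, then all harmonic $(p,q)$-forms are parallel.

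If moreover $s_k > 0$ at some point, then $h^{p,q}=0$ for $p \neq q$ and $h^{p,q}=1$ for $p=q$.
\end{maintheorem}

Wink \cite{Win26} and Li--Ricci--Wink \cite{LRW26} have since weakened the hypothesis in bidegree $(n-1,1)$. Together with Theorem \ref{ThmB}, this gives the conclusion of Theorem \ref{ThmA} for $n \geq 3$ as soon as $s_3>0$, see \cite{Win26}. Analogous theorems for the Calabi curvature operator are proved in \cite{BNP26, WY25}. We do not improve any of these curvature conditions.

Our argument also gives the K\"ahler version \cite[Theorem E]{PW21b} of Tachibana's theorem \cite{Tac74}, with no need to decompose the space of curvature tensors.

\begin{maintheorem}[Petersen--Wink]
\label{ThmC}
A compact connected K\"ahler--Einstein manifold of complex dimension $n \geq 2$ with $s_{(n+1)/2} \geq 0$ is locally symmetric. If moreover $s_{(n+1)/2} > 0$ at some point, then its holomorphic sectional curvature is constant.
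\end{maintheorem}

As in \cite{PW21b}, we use the Bochner technique. The curvature term is $\sum_\alpha \lambda_\alpha |\Xi_\alpha \varphi|^2$, where $\{\Xi_\alpha\}$ is an orthonormal eigenbasis of $\mathfrak{R}$. The whole difficulty is to show that no single $|\Xi_\alpha \varphi|^2$ exceeds the fraction $1/C^{p,q}$ of the total $\sum_\alpha |\Xi_\alpha \varphi|^2$.

The earlier proofs known to us compute this total exactly. It is not a fixed multiple of $|\varphi|^2$ on $\Ext^{p,q}$, so they must first split $\Ext^{p,q}$. Petersen--Wink use its $U(n)$-irreducible summands, which they verify with Weyl's character formula, and then evaluate on a test form by Schur's lemma. Bettiol--Goodman \cite{BG24}, whose treatment is closest to ours, obtain the value on an irreducible summand from its highest weight and Freudenthal's formula for the Casimir eigenvalue. One can also pass to primitive forms by the Lefschetz decomposition, as in \cite{BNP26, Win26}, but the exact identity on primitive forms is then still required.

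We observe that a lower bound is enough, and that it is available in any unitary basis. In a basis that diagonalizes the given $\Xi_\alpha$, the diagonal matrix units $E_{ii}$ control $\Xi_\alpha \varphi$ by the Cauchy--Schwarz inequality. The relation $[E_{ij},E_{ji}] = E_{ii}-E_{jj}$ then forces the off-diagonal matrix units to contribute as well, and counting pairs of indices produces $C^{p,q}$. This applies to all $(p,q)$-forms at once. Irreducibility, highest weights, Casimir eigenvalues and primitive forms play no role.

The individual ingredients are not new. The shape of the curvature term goes back to Poor \cite{Poo80}. Diagonalizing $\Xi_\alpha$ and the rearrangement in Proposition \ref{CurvatureEstimate} are ideas of Petersen--Wink \cite{PW21a, PW21b}, and the language of weights was brought to this problem in \cite{BG24}. The commutator step is the textbook $\mathfrak{sl}_2$ computation behind the Casimir formula. Our contribution is to use it as an inequality on every weight space, which makes the decomposition unnecessary.

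Section \ref{SectionPreliminaries} fixes notation and states the classical results that we quote. Section \ref{SectionEstimate} contains the estimate. Theorems \ref{ThmA} and \ref{ThmB} are deduced in Section \ref{SectionForms}, and Theorem \ref{ThmC} in Section \ref{SectionTachibana}.

\section{Preliminaries}
\label{SectionPreliminaries}

\subsection{The action of $\mathfrak{u}(n)$ on tensors}

Let $V$ be a tangent space of $M$. The usual metric on $\Ext^2 V = \mathfrak{so}(V)$ restricts to $|L|^2 = \tr(L^*L)$ on $\mathfrak{u}(n)$, where $L$ is regarded as a skew-Hermitian $n \times n$ matrix. The action of $\mathfrak{u}(n)$ on complex valued tensors extends complex linearly to $\mathfrak{gl}(n,\C)$. Given a unitary basis $\theta^1, \ldots, \theta^n$ of $\Ext^{1,0}V^*$, the matrix units $E_{ij}$ act as the derivations with
\begin{align*}
E_{ij} \theta^l = \delta_{jl} \, \theta^i, \qquad E_{ij} \bar{\theta}^l = - \delta_{il} \, \bar{\theta}^j .
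\end{align*}
With respect to the Hermitian inner product on tensors,
\begin{align}
\label{Commutator}
E_{ij}^* = E_{ji}, \qquad [E_{ij},E_{ji}] = E_{ii} - E_{jj}.
\end{align}
Both $\{E_{ij}\}$ and any orthonormal basis $\{\Xi_\alpha\}$ of $\mathfrak{u}(n)$ are unitary bases of $\mathfrak{gl}(n,\C)$. So the squared Hilbert--Schmidt norm of the map $A \mapsto AT$ is
\begin{align*}
|T^{\mathfrak{u}}|^2 := \sum_\alpha |\Xi_\alpha T|^2 = \sum_{i,j} |E_{ij}T|^2 .
\end{align*}

A tensor $T$ has \emph{weight} $w \in \Z^n$ if $E_{ii}T = w_i T$ for all $i$. For a monomial in the $\theta^l$ and $\bar{\theta}^l$, the entry $w_i$ is the number of factors $\theta^i$ minus the number of factors $\bar{\theta}^i$. Collecting monomials writes any tensor as an orthogonal sum of tensors of distinct weights. The operator $E_{ij}$ shifts all weights by the same vector: it adds $1$ to $w_i$ and subtracts $1$ from $w_j$.

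\subsection{The Bochner formula}

Let $\Ric_L$ be the curvature term of the Lichnerowicz Laplacian. On $1$-forms it is the Ricci tensor. On any tensor it equals $-\sum_\alpha \lambda_\alpha \Xi_\alpha^2$, where $\{\Xi_\alpha\}$ is an orthonormal eigenbasis of the Riemannian curvature operator \cite[Lemma 9.3.3]{Pet16}. For a K\"ahler metric $\mathfrak{u}(n)^\perp$ lies in the kernel of that operator, so only the eigenvectors of $\mathfrak{R}$ contribute, and
\begin{align}
\label{CurvatureTerm}
\langle \Ric_L(T), T \rangle = \sum_{\alpha=1}^{n^2} \lambda_\alpha |\Xi_\alpha T|^2 .
\end{align}
Harmonic forms satisfy $\nabla^*\nabla T + c \Ric_L(T) = 0$ with $c=1$, and the curvature tensor of an Einstein metric satisfies it with $c=\frac{1}{2}$, see \cite[Section 9.4]{Pet16}. On a compact manifold, in either case,
\begin{align}
\label{Bochner}
\int_M |\nabla T|^2 + c \, \langle \Ric_L(T), T \rangle = 0 .
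\end{align}

Besides Hodge theory and Serre duality, the only other result we use is Bochner's theorem \cite{Boc46}: \emph{a compact K\"ahler manifold with $\Ric > 0$ has $h^{p,0}=h^{0,p}=0$ for all $p \geq 1$.} It enters the proof of Theorem \ref{ThmA} just as it does in \cite{PW21b}.

\section{Estimating the curvature term}
\label{SectionEstimate}

For $w \in \Z^n$ set
\begin{align*}
N(w) = |w|^2 + \sum_{i<j} |w_i - w_j| .
\end{align*}

\begin{lemma}
\label{KeyLemma}
Let $k>0$ and let $\mathcal{T}$ be a $U(n)$-invariant complex vector space of tensors whose weights all satisfy $N(w) \geq k|w|^2$. Then
\begin{align*}
k \, |LT|^2 \leq |L|^2 \, |T^{\mathfrak{u}}|^2 \qquad \text{for all } L \in \mathfrak{u}(n) \text{ and } T \in \mathcal{T}.
\end{align*}
\end{lemma}

\begin{proof}
Choose the unitary basis so that $L = \sqrt{-1} \sum_i \mu_i E_{ii}$ with $\mu_i \in \R$. Each of the operators $L$ and $E_{ij}$ sends tensors of distinct weights to tensors of distinct weights. Hence both sides of the inequality are additive over the weight components of $T$, and we may assume that $T$ has weight $w$ and norm $1$. Then
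\begin{align*}
|LT|^2 = \Big( \sum_i \mu_i w_i \Big)^2 \leq |L|^2 |w|^2 .
\end{align*}
By \eqref{Commutator},
\begin{align*}
|E_{ji}T|^2 - |E_{ij}T|^2 = \langle [E_{ij},E_{ji}]T, T \rangle = w_i - w_j ,
\end{align*}
and therefore $|E_{ij}T|^2 + |E_{ji}T|^2 \geq |w_i - w_j|$. Summing over $i<j$ and adding $\sum_i |E_{ii}T|^2 = |w|^2$ gives $|T^{\mathfrak{u}}|^2 \geq N(w) \geq k|w|^2$.
\end{proof}

\begin{proposition}
\label{CurvatureEstimate}
If $\mathcal{T}$ is as in Lemma \ref{KeyLemma} and $1 \leq k \leq n^2$, then every $T \in \mathcal{T}$ satisfies
\begin{align*}
\langle \Ric_L(T), T \rangle \geq \frac{s_k}{k} \, |T^{\mathfrak{u}}|^2 .
\end{align*}
\end{proposition}

\begin{proof}
Let $m = \lceil k \rceil$, so that $s_k = k\lambda_m + \sum_{\alpha<m} (\lambda_\alpha - \lambda_m)$. By \eqref{CurvatureTerm},
\begin{align*}
\langle \Ric_L(T), T \rangle = \lambda_m |T^{\mathfrak{u}}|^2 + \sum_\alpha (\lambda_\alpha - \lambda_m) |\Xi_\alpha T|^2 .
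\end{align*}
Discard the terms with $\alpha \geq m$, which are nonnegative. In the others $\lambda_\alpha - \lambda_m \leq 0$, and $|\Xi_\alpha T|^2 \leq \frac{1}{k} |T^{\mathfrak{u}}|^2$ by Lemma \ref{KeyLemma}.
\end{proof}

\begin{lemma}
\label{Count}
Every weight $w$ of $\Ext^{p,q}V^*$ satisfies $N(w) \geq C^{p,q} |w|^2$.
\end{lemma}

\begin{proof}
The weight of $\theta^I \wedge \bar{\theta}^J$ has $a = |I \setminus J|$ entries $1$, $b = |J \setminus I|$ entries $-1$, and zeros elsewhere. We may assume that $t = a+b = |w|^2$ is positive. Counting pairs of entries,
\begin{align*}
N(w) = t + 2ab + t(n-t) = (n+1)t - a^2 - b^2 = C^{a,b} |w|^2 .
\end{align*}
With $d = a-b = p-q$ we have $C^{a,b} = n+1-\frac{1}{2}(t + d^2/t)$. This expression decreases in $t$ for $t \geq |d|$. Since $|d| \leq t \leq p+q$, it follows that $C^{a,b} \geq C^{p,q}$.
\end{proof}

\section{Harmonic $(p,q)$-forms}
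\label{SectionForms}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $\varphi$ be a harmonic $(p,q)$-form. By Lemma \ref{Count}, Proposition \ref{CurvatureEstimate} applies to $\Ext^{p,q}V^*$, and \eqref{Bochner} gives
\begin{align*}
\int_M |\nabla \varphi|^2 + \frac{s_k}{k} \, |\varphi^{\mathfrak{u}}|^2 \leq 0 .
\end{align*}
Both terms are continuous and nonnegative, so both vanish identically. In particular, $\varphi$ is parallel.

If $s_k>0$ at $x \in M$, then $\varphi_x$ is annihilated by $\mathfrak{u}(n)$ and hence fixed by $U(n)$. So it has weight zero. For $p \neq q$ this forces $\varphi_x = 0$. For $p=q$ it means that $\varphi_x = \sum_{|I|=p} c_I \bigwedge_{i \in I} (\theta^i \wedge \bar{\theta}^i)$, and invariance under permutations of the basis shows that all $c_I$ agree. Thus $\varphi_x$ is a multiple of $\omega_x^p$, where $\omega$ is the K\"ahler form. A parallel form is determined by its value at $x$, and $\omega^p$ is parallel and nonzero, so the claim follows.
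\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
The hypothesis says that $s_k>0$ for $k = 3-\frac{2}{n}$. We claim that $h^{p,q}=\delta_{pq}$. By Serre duality we may assume that $t = p+q$ satisfies $1 \leq t \leq n$.

If $p,q \geq 1$, then $pq \geq t-1$ and $2 \leq t \leq n$. Therefore
\begin{align*}
C^{p,q} = n+1-t+\frac{2pq}{t} \geq n+3-\Big( t+\frac{2}{t} \Big) \geq 3-\frac{2}{n},
\end{align*}
and Theorem \ref{ThmB} applies. Next, $k \leq n = C^{1,0}$, and $|\varphi^{\mathfrak{u}}|^2 = n|\varphi|^2$ for $(1,0)$-forms. So Proposition \ref{CurvatureEstimate} on $\Ext^{1,0}V^*$ gives $\Ric>0$, and Bochner's theorem covers the cases $p=0$ and $q=0$.

Thus $1, [\omega], \ldots, [\omega]^n$ is a basis of $H^*(M;\R)$. A generator $y$ of $H^2(M;\Q)$ is a nonzero real multiple of $[\omega]$, and so $H^*(M;\Q) = \Q[y]/(y^{n+1})$.
\end{proof}

\begin{remark}
Suppose only that $s_k \geq \kappa k$ for $k = C^{p,q}$ and some $\kappa \leq 0$. The proof of Lemma \ref{KeyLemma} gives $|\Xi_\alpha \varphi|^2 \leq (p+q)|\varphi|^2$ for $(p,q)$-forms. Hence Proposition \ref{CurvatureEstimate} yields
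\begin{align*}
\langle \Ric_L(\varphi), \varphi \rangle \geq \kappa n^2 (p+q) |\varphi|^2 \quad \text{and} \quad \Ric \geq \kappa n .
\end{align*}
Up to dimensional constants, these are the pointwise bounds from which the estimate for $h^{p,q}$ in \cite[Theorem D]{PW21b} is obtained by the method of P.~Li \cite{Li80} and Gallot \cite{Gal81}. We have nothing to add to that analytic step.
\end{remark}

\section{The Tachibana-type theorem}
\label{SectionTachibana}

\begin{proof}[Proof of Theorem \ref{ThmC}]
The curvature tensor $R$ lies in $\Ext^{1,1}V^* \otimes \Ext^{1,1}V^*$. Up to order and overall sign, the nonzero weights of this space are the following, padded with zeros. A weight occurs only if it has at most $n$ nonzero entries.
\begin{align*}
\begin{array}{c|cccc}
w & (1,-1) & (2,-2) & (2,-1,-1) & (1,1,-1,-1) \\ \hline
|w|^2 & 2 & 8 & 6 & 4 \\
N(w) & 2n & 4n+4 & 4n & 4n-4
\end{array}
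\end{align*}
The last two columns require $n \geq 3$, so $N(w) \geq \frac{n+1}{2}|w|^2$ in every case. Proposition \ref{CurvatureEstimate} with $k = \frac{n+1}{2}$ and \eqref{Bochner} now show that $\nabla R = 0$ and $s_k |R^{\mathfrak{u}}|^2 = 0$.

If $s_k>0$ at $x$, then $R_x$ is fixed by $U(n)$. As $U(n)$ is transitive on complex lines, the holomorphic sectional curvature is constant at $x$. Since $R$ is parallel, it is constant on $M$.
\end{proof}

\end{document}
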